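\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mc}{\mathcal}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ac}{\mathbf{A}_G^{\mathrm{coarse}}}
\newcommand{\wt}{\widetilde}

\title{Coassembly over $BG$ is restriction to fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Malkiewich and Merling that coassembly over $BG$ is the homotopy limit map $F(BG)\to F(EG)^{hG}$. The proof thickens each point of a space to a copy of $EG$ and then restricts to these copies. We also shorten the application to equivariant and bivariant $A$-theory.
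\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Williams's bivariant formulation \cite{Wil} of the Dwyer--Weiss--Williams index theorem \cite{DWW}, the parametrized Euler characteristic of a fibration is obtained from a class in bivariant $A$-theory by applying a coassembly map. Williams asserted that coassembly maps in algebraic $K$-theory can be viewed as maps from fixed points to homotopy fixed points, the subject of Thomason's homotopy limit problem \cite{Tho}. Malkiewich and Merling \cite{MM20} made this precise and proved it for all reduced homotopy functors. The purpose of this note is to give a direct proof of their theorem.

Let $G$ be the realization of a simplicial group, and let $F$ be a contravariant homotopy functor from spaces over $BG$ to spectra. Its coassembly map $c\colon F\to F_\%$ restricts a class on a space to all the singular simplices of that space. Up to equivalence we can take $F$ to be simplicially enriched (Lemma~\ref{enrich}). Then $G$ acts on $F(EG)$, and restriction along $EG\to BG$ lands in the fixed points. As in \cite{MM20}, we regard these data as a $G$-spectrum with underlying spectrum $F(EG)$ and fixed points $F(BG)$. We write $\lambda\colon F(BG)\to F(EG)^{hG}$ for its homotopy limit map.

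\begin{introthm}[{\cite[Theorem 3.7]{MM20}}; Theorem~\ref{main} below]\label{A}
There is an isomorphism $\psi\colon F_\%(BG)\to F(EG)^{hG}$ in the stable homotopy category, natural in $F$, such that $\psi\circ c=\lambda$.
\end{introthm}

The idea is as follows. A space $X$ over $BG$ carries a principal bundle $\wt X$, and it is equivalent over $BG$ to the thickening $TX=(\wt X\times EG)/G$. Each point $y\in\wt X$ gives an inclusion $j_y\colon EG\to TX$ of a fiber of $TX\to X$. Restriction to these fibers is a map
\[ \theta\colon F(TX)\longrightarrow \Map_G(\wt X,F(EG)),\qquad \theta(a)(y)=j_y^*a. \]
Its target, suitably derived, is excisive in $X$, and it is an equivalence when $X$ is a point. It is therefore the coassembly map. When $X=BG$, a class pulled back from $BG$ has the same restriction to every fiber, so we recover $\lambda$.

The proof in \cite{MM20} expresses $c$ and $\lambda$ as the units of two adjunctions, which it compares through five equivalences of homotopy categories. This uses the equivalences of parametrized spectra with diagrams of spectra and with spectra with $G$-action, a form of Quillen's Theorem~B, and a cofinality argument with twisted arrow categories. The map $\theta$ replaces all of these steps.

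We also reprove the application to $A$-theory, whose terms are recalled in Section~\ref{reviewA}.

\begin{introthm}[{\cite[Theorem 4.2]{MM20}}; Theorem~\ref{app} below]\label{B}
Let $G$ be a finite group, $H$ a subgroup, and $X$ a $G$-space. Under the equivalence $\Ac(X)^H\simeq\bA(EG\times_HX\to BH)$ of \cite{MM19}, the homotopy limit map of coarse equivariant $A$-theory corresponds to the coassembly map of bivariant $A$-theory.
\end{introthm}

Here one has to deal with a functor that is equivariant only up to isomorphism. We pass to its mapping path category, on which the group acts strictly by conjugation. This standard construction is dual to the mapping cylinder used in \cite[\S5]{MM20}, and it makes a separate strictification of the functor unnecessary.

\begin{rem}
The ingredients are classical, and the contribution of this note is to combine them through $\theta$. Recognizing a map by excision and by its values on points is the method of Weiss and Williams \cite{WW}, applied to equivariant assembly maps by Davis and L\"uck \cite{DL}. Descriptions of $F_\%$ by sections of a fibration appear in \cite{DWW,CK}, and Raptis and Steimle treat a Pontryagin--Thom map as a coassembly map in \cite[\S4]{RS17}. The space $TX$ is a familiar way to turn $X\to BG$ into a fibration. Lemma~\ref{enrich} is a version of a trick of Waldhausen \cite{Wal}, also used in \cite[\S2]{RS17} and \cite[Lemma 3.4]{MM20}; see \cite{Blo} for a general treatment.
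\end{rem}

\begin{rem}
One can also approach Theorem~\ref{A} with $\infty$-categories, by identifying spaces over $BG$ with presheaves on $BG$ and taking a Kan extension along the Yoneda embedding; compare the treatment of assembly in \cite[\S4]{BEKW}. That route rests on the straightening equivalence, and on comparing enriched actions and their homotopy limits with the $\infty$-categorical ones. The proof below needs neither.
\end{rem}

\textbf{Conventions.} Spaces are compactly generated and weak Hausdorff. Spectra may be prespectra, symmetric spectra or orthogonal spectra, and an equivalence of spectra is a stable equivalence. Passing from an $\Omega$-spectrum to its underlying prespectrum identifies the three homotopy categories \cite{MMSS} and commutes with homotopy limits and homotopy fixed points. We always form these after a functorial replacement by $\Omega$-spectra.

\section{Review of coassembly}

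Let $\mc U_B$ be the category of spaces over $B$. One may restrict throughout to spaces of the homotopy type of a CW complex, as in \cite[\S3]{MM20}. A \textbf{homotopy functor} is a contravariant functor from $\mc U_B$ to spectra that takes weak equivalences to equivalences. It is \textbf{excisive} if it also takes coproducts, including the empty one, to homotopy products, and homotopy pushout squares to homotopy pullback squares. We will not need to assume that homotopy functors are reduced.

The \textbf{coassembly map} of a homotopy functor $F$ is the restriction map
\[ c\colon F(X)\longrightarrow F_\%(X)=\holim_{(\Delta^n\to X)\in\Delta_X^{\op}}F(\Delta^n), \]
where $\Delta_X$ is the category of singular simplices of $X$. It is natural in $X$ and $F$. We use only its two basic properties.

\begin{prop}[{see \cite[\S5]{CK}, \cite[\S4.1]{RS17}}]\label{basic}\leavevmode
\begin{enumerate}
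\item If a map of homotopy functors $F\to F'$ is an equivalence on every one-point space over $B$, then $F_\%\to F'_\%$ is an equivalence.
\item If $P$ is excisive, then $c\colon P\to P_\%$ is an equivalence.
\end{enumerate}
\end{prop}

The first holds because a simplex is weakly equivalent over $B$ to any of its vertices. The second holds because a space is the homotopy colimit of its singular simplices, and excisive functors turn homotopy colimits into homotopy limits.

Let $\Hom_B(X,Y)$ be the simplicial set whose $n$-simplices are the maps $\Delta^n\times X\to Y$ over $B$. We call $F$ \textbf{enriched} if its action on morphisms is extended to maps
\[ |\Hom_B(X,Y)|_+\wedge F(Y)\longrightarrow F(X) \]
that respect composition. The next lemma shows that this assumption costs nothing.

\begin{lem}\label{enrich}
Every homotopy functor is equivalent to an enriched one with values in prespectra, by a functorial zig-zag of natural transformations.
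\end{lem}

\begin{proof}
We may suppose that $F$ takes values in $\Omega$-prespectra, so that each level $F_k$ preserves weak equivalences. Let $L_k(X)$ be the based simplicial set
\[ [n]\longmapsto\Sing_nF_k(\Delta^n\times X). \]
The structure maps of $F$ make the spaces $|L_k(X)|$ into a prespectrum $|L(X)|$. An $n$-simplex $f$ of $\Hom_B(X,Y)$ acts on $n$-simplices by restriction along $(\mathrm{pr},f)\colon\Delta^n\times X\to\Delta^n\times Y$. This respects simplicial operators, composition and structure maps, so $|L|$ is enriched. The projections $\Delta^n\times X\to X$ give the second map in
\[ F(X)\longleftarrow|\Sing F(X)|\longrightarrow|L(X)|. \]
Both maps are level equivalences, the second because the diagonal of a degreewise weak equivalence of bisimplicial sets is a weak equivalence \cite[IV.1]{GJ}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $G=|G_\bullet|$, and write $p\colon E\to B$ for $EG\to BG$. All we use about this model is that $p$ is a principal $G$-bundle \cite[\S8]{May}, that $E$ is contractible, and that $E$ is the realization of a simplicial set with a degreewise free right $G_\bullet$-action. Recall that any such realization is a free $G$-CW complex \cite[V.2]{GJ}, and that an equivariant weak equivalence between free $G$-CW complexes is a $G$-homotopy equivalence, by Whitehead's theorem.

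For a space $X$ over $B$, put
\[ \wt X=X\times_BE,\qquad SX=|\Sing\wt X|,\qquad TX=(\wt X\times E)/G. \]
The group $G_\bullet$ acts freely on $\Sing\wt X$ through its inclusion in $\Sing G$, so $SX$ is a free $G$-CW complex. In $TX$ we divide by the diagonal action. We write its points as $[x,e,e']$ with $(x,e)\in\wt X$, and we regard it as a space over $B$ by the \emph{last} coordinate, $[x,e,e']\mapsto p(e')$.

\begin{lem}\label{thick}
The formula $s(x)=[x,e,e]$, for any $(x,e)\in\wt X$, defines a natural map $s\colon X\to TX$ over $B$ that is a homotopy equivalence of spaces.
\end{lem}

\begin{proof}
The map $s$ is obtained from the $G$-map $(x,e)\mapsto(x,e,e)$ by passing to orbits, and it is a section of $\pi[x,e,e']=x$. Since $E\times E$ is a free $G$-CW complex and $E$ is contractible, there is a $G$-homotopy $h_t\colon E\times E\to E$ from the first projection to the second. Then $[x,e,h_t(e,e')]$ is a homotopy from $s\pi$ to the identity.
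\end{proof}

Now fix an enriched homotopy functor $F$. By Lemma~\ref{thick}, $FT$ is a homotopy functor and $s^*\colon FT\to F$ is an equivalence.

Right multiplication gives a simplicial map $G_\bullet\to\Hom_B(E,E)$, $g\mapsto\rho_g$, and hence a left action of $G$ on $F(E)$. Let $F(E)\to M$ be a functorial equivariant replacement by an $\Omega$-spectrum with $G$-action, as in the definition of homotopy fixed points. Define
\[ P(X)=\Map_G(SX,M), \]
the spectrum of maps $\phi$ satisfying $\phi(yg)=g^{-1}\phi(y)$. The space $SB=|\Sing E|$ is a contractible free $G$-CW complex, so $P(B)=F(E)^{hG}$. By definition, the homotopy limit map $\lambda\colon F(B)\to P(B)$ sends $a$ to the constant map with value $p^*a$.

\begin{lem}\label{excisive}
The functor $P$ is excisive.
\end{lem}

\begin{proof}
We have $\Sing\wt X=\Sing X\times_{\Sing B}\Sing E$. Pullback along the Kan fibration $\Sing p$ preserves colimits and monomorphisms, and it preserves weak equivalences by right properness. Hence it preserves homotopy pushout squares. It follows that $S$ preserves coproducts, weak equivalences and homotopy pushout squares of underlying spaces.

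By Whitehead's theorem, $S$ therefore takes weak equivalences to $G$-homotopy equivalences. Likewise it takes a homotopy pushout square to one in which the map from the double mapping cylinder to the last corner is a $G$-homotopy equivalence. Finally, $\Map_G(-,M)$ takes free $G$-CW complexes to $\Omega$-spectra, $G$-homotopy equivalences to homotopy equivalences, coproducts to products, and double mapping cylinders to homotopy pullbacks.
\end{proof}

Next we define restriction to fibers. A singular simplex $y\colon\Delta^n\to\wt X$ gives a map over $B$,
\[ j_y\colon\Delta^n\times E\longrightarrow TX,\qquad j_y(t,e')=[y(t),e']. \]
This defines a simplicial map $j\colon\Sing\wt X\to\Hom_B(E,TX)$, natural in $X$. It satisfies $j_{yg}=j_y\circ\rho_{g^{-1}}$ for $g\in G_n$, because $[yg,e']=[y,e'g^{-1}]$. The enrichment of $F$ gives a map $SX_+\wedge F(TX)\to F(E)\to M$, and this identity says that its adjoint lands in the equivariant maps. We obtain a natural transformation
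\[ \theta\colon F(TX)\longrightarrow P(X),\qquad\theta(a)(y)=j_y^*a. \]

\begin{thm}\label{main}
For every enriched homotopy functor $F$ on $\mc U_B$ there is an isomorphism $\psi\colon F_\%(X)\to P(X)$ in the stable homotopy category, natural in $X$ and $F$. For $X=B$ it satisfies $\psi\circ c=\lambda$.
\end{thm}

\begin{proof}
Suppose first that $X$ is a point, and choose $y\in\wt X$. Then $j_y\colon E\to TX$ is a homeomorphism over $B$. The orbit map $G\to SX$ of $y$ is the realization of the unit $G_\bullet\to\Sing G\cong\Sing\wt X$, so it is a $G$-homotopy equivalence. Thus evaluation at $y$ is an equivalence $P(X)\to M$. Its composite with $\theta$ is the equivalence $F(TX)\cong F(E)\to M$. So $\theta$ is an equivalence on points.

For general $X$, naturality of coassembly gives a commutative diagram
\[ \xymatrix@C=4em{
F(X)\ar[d]_-c & F(TX)\ar[l]_-{s^*}^-\sim\ar[r]^-\theta\ar[d]_-c & P(X)\ar[d]^-c_-\sim\\
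F_\%(X) & (FT)_\%(X)\ar[l]^-\sim\ar[r]_-\sim & P_\%(X).
} \]
The bottom maps are equivalences by Proposition~\ref{basic}(1). The right-hand map is an equivalence by Lemma~\ref{excisive} and Proposition~\ref{basic}(2). These three maps define $\psi$, and the diagram shows that $\psi\circ c=\theta\circ(s^*)^{-1}$.

Now take $X=B$, and let $q\colon TB\to B$ be the structure map. Since $qs=\id$, we have $(s^*)^{-1}=q^*$. For every simplex $y$, the composite $qj_y$ is $(t,e')\mapsto p(e')$. Hence $\theta(q^*a)$ is the constant map with value $p^*a$, and $\psi\circ c=\theta\circ q^*=\lambda$.
\end{proof}

Together with Lemma~\ref{enrich}, this proves Theorem~\ref{A}.

\begin{rem}\label{discrete}
If $G$ is discrete, it acts on $F(E)$ whether or not $F$ is enriched. The zig-zag of Lemma~\ref{enrich} is natural, so it commutes with this action and with $p^*$. In this case Theorem~\ref{A} therefore holds for any homotopy functor with its own action.
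\end{rem}

\section{Review of coarse and bivariant $A$-theory}\label{reviewA}

From now on $G$ is finite, $H\le G$, and $X$ is a left $G$-space. We put $E=EG$ and use $p\colon E\to B=E/H$ as the universal $H$-bundle.

Let $R_{hf}(X)$ be the Waldhausen category of homotopy finite retractive spaces over $X$, as in \cite[\S3]{MM19}. An element $g\in G$ acts on it by keeping the total space and replacing the inclusion $i$ and retraction $r$ by $ig^{-1}$ and $gr$. Let $\mc EG$ be the groupoid with object set $G$ and exactly one morphism from each object to each object. Then $G$ acts on the functor category
\[ \mc C=\Cat(\mc EG,R_{hf}(X))\qquad\text{by}\qquad(gY)(a)=g\,Y(g^{-1}a). \]
Coarse equivariant $A$-theory is $\Ac(X)=K(\mc C)$, and its $H$-fixed points are $K(\mc C^H)$ \cite[Proposition 2.23]{MM19}.

For $Y\in\mc C$ write $\overline Y=Y(1)$. The total space of $\overline{gY}$ is that of $Y(g^{-1})$, so the morphism $1\to g^{-1}$ gives a natural homeomorphism
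\[ \tau_g\colon\overline Y\longrightarrow\overline{gY}. \]
It \emph{covers} $g\colon X\to X$, in the sense that $\tau_gi=ig$ and $r\tau_g=gr$. Functoriality of $Y$ gives $\tau_g\tau_k=\tau_{gk}$. When $Y$ is $H$-fixed, these maps make $\overline Y$ a retractive $H$-space, which is the identification of \cite[Proposition 3.1]{MM19}.

For a space $B'$ over $B$, let $\mc D(B')$ be the Waldhausen category of retractive spaces over $B'\times_B(E\times_HX)$ that fiber over $B'$ and are fiberwise homotopy finite. Following \cite[\S3.2]{RS14}, we choose pullbacks so that they compose strictly, together with their projections. Bivariant $A$-theory is the resulting homotopy functor $F=K\mc D$ on $\mc U_B$ \cite[\S3.3]{RS14}. In particular,
\[ F(B)=\bA(E\times_HX\to B),\qquad F_\%(B)=\bA_\%(E\times_HX\to B). \]
The equivalence named in Theorem~\ref{B} is the following one.

\begin{prop}[{\cite[Theorem 1.4 and its proof in \S3]{MM19}}]\label{Phi}
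For every $H\le G$, the exact functor $\Phi\colon\mc C^H\to\mc D(B)$ given by $\Phi Y=E\times_H\overline Y$ induces an equivalence on $K$-theory.
\end{prop}

\begin{thm}\label{app}
There is a commutative square in the stable homotopy category
\[ \xymatrix@C=4em{
\Ac(X)^H\ar[r]\ar[d]_-\Phi^-\sim & \Ac(X)^{hH}\ar[d]^-\sim\\
\bA(E\times_HX\to B)\ar[r]^-c & \bA_\%(E\times_HX\to B)
} \]
whose top arrow is the homotopy limit map.
\end{thm}

\section{Proof of Theorem~\ref{B}}

Identify the pullback of $E\times_HX$ along $p$ with $E\times X$, by $(e,x)\mapsto(e,[e,x])$. Proposition~\ref{Phi} for the trivial subgroup says that
\[ \Psi\colon\mc C\longrightarrow\mc D(E),\qquad\Psi Y=E\times\overline Y \]
induces an equivalence on $K$-theory. The group $H$ acts on $\mc D(E)$ by $hZ=\rho_h^*Z$. For $h\in H$ we have two natural homeomorphisms,
\[ \alpha_h\colon\Psi Y\to\Psi(hY),\qquad\beta_h\colon Z\to hZ, \]
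where $\alpha_h(e,y)=(eh^{-1},\tau_hy)$ and $\beta_h$ is inverse to the projection $\rho_h^*Z\to Z$. Both cover the map $(e,x)\mapsto(eh^{-1},hx)$, and they satisfy $\alpha_h\alpha_k=\alpha_{hk}$ and $\beta_h\beta_k=\beta_{hk}$.

Let $\mc N$ be the category of triples $(Y,Z,u)$, with $Y\in\mc C$, $Z\in\mc D(E)$, and $u\colon\Psi Y\to Z$ an isomorphism. Its morphisms are pairs of morphisms commuting with the isomorphisms. The projection $\mc N\to\mc C$ is an equivalence of categories, and we use it to give $\mc N$ a Waldhausen structure, with zero object $(0,0,\id)$. The other projection $\mc N\to\mc D(E)$ is isomorphic, by $u$, to the first followed by $\Psi$. So both projections are exact and induce equivalences on $K$-theory.

Since $\alpha_h$ and $\beta_h$ cover the same map, $\beta_hu\alpha_h^{-1}$ is an isomorphism in $\mc D(E)$. The formula
\[ h(Y,Z,u)=(hY,\ hZ,\ \beta_hu\alpha_h^{-1}) \]
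therefore defines a strict action of $H$ on $\mc N$ by exact functors, and both projections are equivariant.

For $Y\in\mc C^H$, let $u_Y\colon E\times\overline Y\to p^*(E\times_H\overline Y)$ be the isomorphism $(e,y)\mapsto(e,[e,y])$. The object $p^*\Phi Y$ is $H$-fixed because $p\rho_h=p$, and on it $\beta_h(e,w)=(eh^{-1},w)$. Since $[eh^{-1},\tau_hy]=[e,y]$, we have $u_Y\alpha_h=\beta_hu_Y$. Thus the exact functor $JY=(Y,p^*\Phi Y,u_Y)$ takes values in $\mc N^H$. We obtain a strictly commutative diagram of spectra with $H$-action
\[ \xymatrix@C=4em{
K(\mc C^H)\ar[d] & K(\mc C^H)\ar@{=}[l]\ar[r]^-\Phi_-\sim\ar[d]^-J & F(B)\ar[d]^-{p^*}\\
K(\mc C) & K(\mc N)\ar[l]_-\sim\ar[r]^-\sim & F(E),
} \]
in which the action on the top row is trivial. Passing to homotopy fixed points in the bottom row identifies $K(\mc C^H)\to K(\mc C)^{hH}$ with $\lambda\colon F(B)\to F(E)^{hH}$. By Theorem~\ref{main} and Remark~\ref{discrete}, applied to the group $H$, this is the coassembly map.\qed

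\end{document}
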